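\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FL}{\mathbb{F}L}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the variational order theorem\\
for forced Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'{\i}n de Diego and Sato Mart\'{\i}n de Almagro showed that an
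antisymmetric discretization of order $r$ of Galley's duplicated Lagrangian
yields, on the diagonal, an integrator of order $r$ for the forced system.
Their proof rests on the variational error theorem of Patrick and Cuell. We
give a direct proof whose main steps are one integration by parts and one
application of the inverse function theorem. No boundary value problem is
solved, and the discrete flow of the duplicated system is not used. The same
computation shows that the local error is comparable to the derivative of the
action error across the diagonal.
\end{abstract}

\tableofcontents

\section{Introduction}

Geometric integrators are numerical methods built to retain some structure of
the equations they approximate \citep{HLW}. In mechanics, many of them come
from replacing the action over one time step by a {\sl discrete Lagrangian}.
The order of such a {\sl variational integrator} can be read from a scalar
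quantity: an error $O(h^{r+1})$ in the action gives a method of order $r$.

This variational error theorem was formulated by \citet{MW}. It is delicate
because the discrete Lagrangian is singular at $h=0$, so that differentiation
with respect to an endpoint costs a power of $h$. \citet{PC} gave a complete
proof. They blow up the discrete variational principle and recover the lost
power from a symmetry between past and future.

For systems with external forces, \citet{MS} deduced the corresponding result
from that theorem, using the duplication of variables of \citet{Galley} and
\citet{GTS}. \citet{FGG} instead carried the analysis of Patrick and Cuell over
to discrete forces. For unforced systems, \citet{OV} announced an approach
through modified Lagrangians. The work closest to ours is
\citet[Theorem~4.5]{CEMSZ}. It treats unforced, time-dependent systems on Lie
groups, assumes smooth contact with the exact discrete Lagrangian, and obtains
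the order from a cancellation between the momentum defects at the two
endpoints.\footnote{Our comparison concerns the hypotheses and the method
announced in that paper, not the details of its proof.}

These approaches compare a discrete system with an {\sl exact} discrete system.
The latter has to be constructed, shown to behave well as $h\to0$, and shown to
reproduce the flow. To reach the theorem of \citet{MS} from an unforced result,
one must also prove that the duplicated discrete flow preserves the diagonal.

In this paper we prove that theorem without these steps. We keep the action
error as a function of the {\sl initial condition}, where it is not singular,
and differentiate it across the diagonal. If $a$ and $b$ are the residuals left
by a true solution in the two discrete momentum equations, this derivative is
$(b-a,\,hb)$, up to a matrix $I+O(h)$. The error of one step is in turn bounded
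by a multiple of $|b-a|+h|b|$. These two facts prove the theorem, and we use
nothing beyond calculus and the basic theory of ordinary differential equations.

Several ingredients are borrowed. Differentiating the action error goes back to
\citet{MW}. The rescaled velocity and the cancellation in $b-a$ are due to
\citet{PC}, and the cancellation is also the mechanism of \citet{CEMSZ}.
Inserting the true solution into a scheme is a classical device of numerical
analysis \citep{HNW}. Our contribution is the direct passage from the action
error to the local error of the forced method.

\section{Forced dynamics and the duplicated Lagrangian}

Let $Q$ be a manifold of dimension $n$. A {\sl forced Lagrangian system}
$(L,F)$ consists of a smooth function $L\colon TQ\to\R$ and a smooth map
$F\colon TQ\to T^*Q$ covering the identity of $Q$. Subscripts on $L$ denote
partial derivatives in coordinates $u=(q,v)$. As in \citet{MS}, $L$ is
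{\sl regular}: the matrix $W=L_{vv}$ is invertible. Hence the Legendre
transformation $\FL(q,v)=(q,L_v(q,v))$ is a local diffeomorphism, and the
forced Euler--Lagrange equations
\begin{equation}\label{eq:forced}
\dot p=L_q+F,\qquad p=L_v(q,\dot q),
\end{equation}
define a local flow $\varphi_t$ on $TQ$.

Fix a retraction, that is, a smooth map $R\colon TQ\to Q$ whose restriction
$R_q$ to each $T_qQ$ sends $0$ to $q$ and has the identity as its derivative
at $0$. For $q'$ near $q$, let $\tau(q,q')\in T_qQ$ be the small vector that
$R_q$ sends to $q'$. In any chart,
\begin{equation}\label{eq:tau}
\tau(q,q')=q'-q+O(|q'-q|^2).
\end{equation}

Bold letters denote pairs, such as $\bq=(q,q')\in Q\times Q$ and
$\bu=(u,u')\in TQ\times TQ$. The {\sl diagonal} is the set where primed and
unprimed variables agree; \citet{MS} call its points identities. Their
duplicated Lagrangian, defined for $q'$ near $q$, is
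\[
\bL(u,u')=L(u')-L(u)+\tfrac12\langle F(u),\tau(q,q')\rangle
-\tfrac12\langle F(u'),\tau(q',q)\rangle .
\]

\begin{lemma}\label{lem:cont}
At points of the diagonal,
\begin{equation}\label{eq:dL}
\dd\bL=(L_q+F)\cdot(\dd q'-\dd q)+L_v\cdot(\dd v'-\dd v).
\end{equation}
Moreover, $\bL$ is regular near the diagonal. If $q(t)$ solves
\eqref{eq:forced} with initial condition $u$, then $(q(t),q(t))$ is the solution
of the Euler--Lagrange equations of $\bL$ with initial condition $(u,u)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, the force terms equal $F(u)\cdot(q'-q)+O(|u'-u|^2)$, which
gives \eqref{eq:dL}. They vanish when $q'=q$, so the velocity Hessian of $\bL$
on the diagonal is $\diag(-W,W)$. Along a curve $(q(t),q(t))$, formula
\eqref{eq:dL} shows that the Euler--Lagrange equations of $\bL$ are
\eqref{eq:forced} and its negative.
\end{proof}

\section{Discrete dynamics on the diagonal}

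\subsection{Discretizations of order $r$}

Let $\mathcal U\subset TQ\times TQ$ be an open set on which $\bL$ is regular,
and put $U=\{u\in TQ:(u,u)\in\mathcal U\}$. Given a discrete Lagrangian
$\bL^d(\bq_0,\bq_1,h)$, $h>0$, its {\sl action error} is
\[
E(\bu,h)=\bL^d(\bq(0),\bq(h),h)-\int_0^h\bL(\bq(t),\dot\bq(t))\,\dd t,
\]
where $\bq(t)$ solves the Euler--Lagrange equations of $\bL$ with initial
condition $\bu\in\mathcal U$.

\begin{definition}\label{def:order}
Let $r\geq1$ be an integer. We call $\bL^d$ a {\sl discretization of order $r$}
of $\bL$ on $\mathcal U$ if
\begin{enumerate}[label=(\alph*)]
\item in charts, $(\bq,\bw,h)\mapsto\bL^d(\bq,\bq+h\bw,h)$ extends smoothly to
$h=0$ for $(\bq,\bw)\in\mathcal U$;
\item $E(\bu,h)=O(h^{r+1})$ for every $\bu\in\mathcal U$.
\end{enumerate}
It is {\sl antisymmetric} if it changes sign when primed and unprimed variables
are exchanged.
\end{definition}

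\begin{remark}
The integral in $E$ is by definition the value of the exact discrete Lagrangian
at $(\bq(0),\bq(h))$, so (b) is the order condition of \citet{MS}. Condition (a)
is the smoothness in step size and velocity that \citet[Definition~3.3]{PC}
require of a discretization. It is implicit in \citet{MS}, whose proof applies
their theorem, and the result is false if it is omitted
(Example~\ref{ex:rough}). It is independent of the chart, since
$(\phi(\bq+h\bw)-\phi(\bq))/h$ is smooth for any change of coordinates $\phi$.
\end{remark}

In the rest of this section $\bL^d$ is antisymmetric and of order $r$. We work
near a point $\bar u=(\bar q,\bar v)\in U$, with the same chart on both copies
of $Q$. Estimates hold as $h\to0^+$, uniformly for initial conditions near
$\bar u$ or $(\bar u,\bar u)$.

\begin{lemma}\label{lem:smooth}
We have $\partial E/\partial\bu=O(h^{r+1})$. Also,
$\bL^d(\bq,\bq+h\bw,h)=h\Lambda(\bq,\bw,h)$ with $\Lambda$ smooth and
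$\Lambda(\cdot,\cdot,0)=\bL$.
\end{lemma}

\begin{proof}
Write $\bq(h)=\bq(0)+h\bw$. The mean velocity $\bw=\int_0^1\dot\bq(sh)\,\dd s$
is smooth in $(\bu,h)$ and equals $\dot\bq(0)$ at $h=0$. So $E$ is smooth up to
$h=0$ by (a). By (b), its Taylor coefficients in $h$ of degree at most $r$
vanish for all $\bu$, and hence so do those of $\partial E/\partial\bu$. The
vanishing of the coefficient of degree $0$ says that the function in (a) is zero
at $h=0$, so it has the form $h\Lambda$. The vanishing of the coefficient of
degree $1$ says that $\Lambda(\cdot,\cdot,0)=\bL$.
\end{proof}

\subsection{The restricted equations as a one-step method}

By antisymmetry, at a diagonal point $\bq_0=(q_0,q_0)$, $\bq_1=(q_1,q_1)$ and
for fixed $h$,
\begin{equation}\label{eq:dLd}
\dd\bL^d=p^+\cdot(\dd q_1'-\dd q_1)-p^-\cdot(\dd q_0'-\dd q_0),
\end{equation}
where $p^-(q_0,q_1)=-\partial\bL^d/\partial q_0'\in T^*_{q_0}Q$ and
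$p^+(q_0,q_1)=\partial\bL^d/\partial q_1'\in T^*_{q_1}Q$. Thus, for a sequence
$\bq_k=(q_k,q_k)$, the discrete Euler--Lagrange equations
\begin{equation}\label{eq:DEL}
D_2\bL^d(\bq_{k-1},\bq_k,h)+D_1\bL^d(\bq_k,\bq_{k+1},h)=0
\end{equation}
reduce to $p^+(q_{k-1},q_k)=p^-(q_k,q_{k+1})$. Calling this common value $p_k$,
we see that the restricted equations amount to iterating the step
\begin{equation}\label{eq:step}
p_0=p^-(q_0,q_1),\qquad p_1=p^+(q_0,q_1).
\end{equation}

\begin{lemma}\label{lem:step}
There are neighbourhoods $N$ of $(\bar q,\bar v,0)$ and $N'$ of
$(\bar q,L_v(\bar u),0)$, and a smooth Lipschitz map $G\colon N'\to\R^{2n}$,
such that the following are equivalent for $h>0$:
\begin{enumerate}[label=\roman*)]
\item $\bigl(q_0,(q_1-q_0)/h,h\bigr)\in N$ and \eqref{eq:step} holds;
\item $(q_0,p_0,h)\in N'$ and $(q_1,p_1)=(q_0,p_0)+h\,G(q_0,p_0,h)$.
\end{enumerate}
For $(q,v)$ near $\bar u$, the first component of $G(q,L_v(q,v),0)$ is $v$.
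\end{lemma}

\begin{proof}
Let $A(q,w,h)$ and $B(q,w,h)$ be the values of $\partial\Lambda/\partial w'$ and
$\partial\Lambda/\partial q'$ on the diagonal. The chain rule gives $p^+=A$ and
$p^+-p^-=hB$ at $(q,q+hw)$. So \eqref{eq:step} reads
\begin{equation}\label{eq:AB}
p_0=(A-hB)(q_0,w,h),\qquad q_1=q_0+hw,\qquad p_1=p_0+hB(q_0,w,h).
\end{equation}
By Lemma~\ref{lem:smooth} and \eqref{eq:dL}, $A(q,w,0)=L_v(q,w)$. Since $W$ is
invertible, $(q,w,h)\mapsto(q,A-hB,h)$ is a diffeomorphism from a neighbourhood
$N$ of $(\bar q,\bar v,0)$ onto a ball $N'$. Take $G=(w,B)$, expressed through
the inverse map, and shrink the ball so that $G$ is Lipschitz.
\end{proof}

\subsection{Residuals of the true solution}

Let $(q(t),p(t))$ solve \eqref{eq:forced} with initial condition $u_0$ near
$\bar u$. Its residuals in \eqref{eq:step} are
\[
a=p^-(q(0),q(h))-p(0),\qquad b=p^+(q(0),q(h))-p(h).
\]

\begin{lemma}\label{lem:res}
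The residuals satisfy
\begin{equation}\label{eq:key}
\frac{\partial E}{\partial u'}(u_0,u_0,h)
=\bigl(I+O(h)\bigr)\begin{pmatrix}b-a\\ hb\end{pmatrix}.
\end{equation}
In particular, $b-a=O(h^{r+1})$ and $a=O(h^r)$.
\end{lemma}

\begin{proof}
For $\eta\in\R^{2n}$, consider the solutions of the duplicated system with
initial conditions $(u_0,u_0+s\eta)$, and let $\delta$ denote $\dd/\dd s$ at
$s=0$. By Lemma~\ref{lem:cont}, the solution for $s=0$ is $(q(t),q(t))$. Put
$\xi(t)=\delta q'(t)-\delta q(t)$. It is linear in $\eta$ and smooth in
$(t,u_0)$, and $(\xi(0),\dot\xi(0))=\eta$. By \eqref{eq:dL} and
\eqref{eq:forced},
\[
\delta\int_0^h\bL\,\dd t=\int_0^h(\dot p\cdot\xi+p\cdot\dot\xi)\,\dd t
=p(h)\cdot\xi(h)-p(0)\cdot\xi(0).
\]
By \eqref{eq:dLd}, $\delta\bL^d=p^+\cdot\xi(h)-p^-\cdot\xi(0)$. Subtracting,
\[
\delta E=b\cdot\xi(h)-a\cdot\xi(0)
=(b-a)\cdot\xi(0)+hb\cdot\frac{\xi(h)-\xi(0)}{h}.
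\]
The linear map $\eta\mapsto\bigl(\xi(0),(\xi(h)-\xi(0))/h\bigr)$ is $I+O(h)$,
and its transpose is the matrix in \eqref{eq:key}. Lemma~\ref{lem:smooth} now
shows that $b-a$ and $hb$ are $O(h^{r+1})$.
\end{proof}

\section{Main result. Order of the restricted integrator}

We regard \eqref{eq:step} as an equation for $u_1\in TQ$, given $u_0\in TQ$, by
setting $(q_k,p_k)=\FL(u_k)$. Fix a Riemannian distance on $TQ$. Since
\eqref{eq:step} is implicit, a branch must be chosen. We call a solution
{\sl $\varepsilon$-close} if $u_1$ and $h^{-1}\tau(q_0,q_1)$ both lie within
distance $\varepsilon$ of $u_0$.

\begin{theorem}[\citealp{MS}]\label{thm:main}
Let $(L,F)$ be a regular forced Lagrangian system, and let $\bL^d$ be an
antisymmetric discretization of order $r$ of $\bL$ on $\mathcal U$. Then the
discrete Euler--Lagrange equations of $\bL^d$, restricted to the diagonal,
define an integrator of order $r$ for $\varphi_t$ on $U$. More precisely:
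\begin{enumerate}[label=\roman*)]
\item Given a compact set $K\subset U$ and a small enough $\varepsilon>0$, there
is $h_0>0$ such that \eqref{eq:step} has exactly one $\varepsilon$-close
solution $u_1=\Phi_h(u_0)$ for all $u_0\in K$ and $0<h\leq h_0$.
\item $\dist(\Phi_h(u_0),\varphi_h(u_0))=O(h^{r+1})$, uniformly for $u_0\in K$.
\item Suppose that $\varphi_t(u_0)\in U$ for $0\leq t\leq T$. For small $h$, the
iterates $u_k=\Phi_h^k(u_0)$ exist for $kh\leq T$, the sequence $(q_k,q_k)$
solves \eqref{eq:DEL}, and $\max_k\dist(u_k,\varphi_{kh}(u_0))=O(h^r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By compactness, it suffices to prove i) and ii) for $u_0=(q_0,v_0)$ near a point
$\bar u\in K$.

i) Lemma~\ref{lem:step} gives $(q_1,p_1)$, and the local inverse of $\FL$ gives
$u_1$. As $h\to0$, we have $u_1\to u_0$ and $w=(q_1-q_0)/h\to v_0$ uniformly. By
\eqref{eq:tau}, $w$ and $h^{-1}\tau(q_0,q_1)$ differ by $O(h)$ whenever either
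is bounded. So this solution is $\varepsilon$-close for small $h$. Conversely,
for small $\varepsilon$ and $h$, every $\varepsilon$-close solution has
$(q_0,w,h)\in N$ and $u_1$ near $\bar u$, and is therefore this one.

ii) By the definition of $a$ and $b$, the points $(q_0,p_0+a)$ and
$(q(h),p(h)+b)$ satisfy \eqref{eq:step} exactly. Since
$(q(h)-q_0)/h\to v_0$, Lemma~\ref{lem:step} applies to them:
\[
(q(h),p(h)+b)=(q_0,p_0+a)+h\,G(q_0,p_0+a,h).
\]
Subtracting the numerical step $(q_1,p_1)=(q_0,p_0)+hG(q_0,p_0,h)$, we find
\begin{equation}\label{eq:error}
(q(h)-q_1,\;p(h)-p_1)=(0,a-b)+h\bigl[G(q_0,p_0+a,h)-G(q_0,p_0,h)\bigr].
\end{equation}
As $G$ is Lipschitz, both terms on the right are $O(h^{r+1})$ by
Lemma~\ref{lem:res}. The local inverse of $\FL$ carries this bound to $TQ$.

iii) This is the usual accumulation of local errors. Choose a compact
$K\subset U$ containing a $\rho$-neighbourhood of the trajectory. For some $C$
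and all small $h$, the local error on $K$ is at most $Ch^{r+1}$, and
$\|T\varphi_h\|\leq1+Ch$ on $K$. While $e_k=\dist(u_k,\varphi_{kh}(u_0))<\rho$,
the next iterate exists and $e_{k+1}\leq(1+Ch)e_k+Ch^{r+1}$. By induction,
\[
e_k\leq\bigl((1+Ch)^k-1\bigr)h^r\leq \exp(CT)\,h^r,
\]
which stays below $\rho$ for small $h$. Finally,
$p^+(q_{k-1},q_k)=p_k=p^-(q_k,q_{k+1})$, which is \eqref{eq:DEL}.
\end{proof}

\begin{remark}
Take $F=0$ and $\bL^d=L_d(q_0',q_1',h)-L_d(q_0,q_1,h)$. Then $p^-=-D_1L_d$ and
$p^+=D_2L_d$, so the argument also proves the unforced variational error
theorem, in the form quoted by \citet{MS}.
\end{remark}

\begin{example}
On $Q=\R^n$, let
$\bL^d=h\,\bL\bigl((1-\alpha)\bq_0+\alpha\bq_1,(\bq_1-\bq_0)/h\bigr)$. It is
antisymmetric, and (a) holds with $\Lambda=\bL(\bq+\alpha h\bw,\bw)$. The
functions in \eqref{eq:AB} are $B=L_q+F$ and $A=L_v+\alpha hB$, with $L_q$,
$L_v$ and $F$ evaluated at $(q+\alpha hw,w)$. Taylor expansion gives
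\[
E=\bigl(\alpha-\tfrac12\bigr)h^2\,
\frac{\partial\bL}{\partial\bq}\cdot\dot\bq(0)+O(h^3).
\]
So the method has order $1$ for every $\alpha$, and order $2$ for
$\alpha=\tfrac12$.
\end{example}

\begin{example}\label{ex:rough}
The estimate (b) alone is not enough; \citet{CEMSZ} make this point for $r=2$.
Take $Q=\R$, $L=v^2/2$, $F=0$, and
$\bL^d=L_d(q_0',q_1',h)-L_d(q_0,q_1,h)$ with
\[
L_d(q_0,q_1,h)=\frac{(q_1-q_0)^2}{2h}+h^{r+1}\sin\frac{q_0}{h}.
\]
Then $|E|\leq2h^{r+1}$, and $\bL^d$ is smooth and regular for each $h>0$. But
\eqref{eq:step} gives $p_1-p_0=h^r\cos(q_0/h)$, whereas the true momentum is
constant. The local error is not $O(h^{r+1})$ on any open set.
\end{example}

The proof of Theorem~\ref{thm:main} can be reversed, and this identifies the
part of the action error that determines the order.

\begin{proposition}\label{prop:sharp}
Let $\bL^d$ be an antisymmetric discretization of order $1$. Near each
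$\bar u\in U$ there is $C>0$ such that, for small $h$,
\[
C^{-1}\Bigl|\frac{\partial E}{\partial u'}(u_0,u_0,h)\Bigr|
\leq\dist(\Phi_h(u_0),\varphi_h(u_0))
\leq C\Bigl|\frac{\partial E}{\partial u'}(u_0,u_0,h)\Bigr|.
\]
Hence $\Phi_h$ has order $r$ if and only if
$\partial E/\partial u'=O(h^{r+1})$ locally uniformly on the diagonal.
\end{proposition}

\begin{proof}
By \eqref{eq:key}, $|\partial E/\partial u'|$ is comparable to $|b-a|+h|a|$. So
\eqref{eq:error} gives the upper bound. For the lower bound, let $e$ be the norm
of the left side of \eqref{eq:error}. By \eqref{eq:AB}, $p_0+a$ and $p_0$ are
the values of the locally Lipschitz function $A-hB$ at $w=(q(h)-q_0)/h$ and
$w=(q_1-q_0)/h$. Thus $h|a|=O(|q(h)-q_1|)=O(e)$. The second component of
\eqref{eq:error} then gives $|b-a|=O(e)$.
\end{proof}

\section{Conclusions}

\begin{enumerate}
\item The order theorem of \citet{MS} follows from the first variation formula
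\eqref{eq:key} and the error identity \eqref{eq:error}. The proof covers any
manifold, retraction, force and regular Lagrangian, and it includes the
solvability of the discrete equations.
\item It needs no exact discrete system, no Hamiltonian or groupoid form of the
duplication, and no previously known variational error theorem.
\item Among consistent antisymmetric discretizations, the order of the forced
integrator is determined by the first derivative of the action error across the
diagonal.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem[Colombo et~al.(2026)]{CEMSZ}
L.~Colombo, M.~E. Eyrea Iraz\'u, D.~Mart\'{\i}n de Diego, M.~D. S\'anchez and
M.~Zuccalli.
Variational integrators for time-dependent Lagrangian systems on Lie groups.
arXiv:2611.25313, 2026.

\bibitem[Fern\'andez et~al.(2021)]{FGG}
J.~Fern\'andez, S.~Graiff Zurita and S.~Grillo.
Error analysis of forced discrete mechanical systems.
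arXiv:2103.11060, 2021.

\bibitem[Galley(2013)]{Galley}
C.~R. Galley.
Classical mechanics of nonconservative systems.
\emph{Phys. Rev. Lett.} 110, 174301, 2013.

\bibitem[Galley et~al.(2014)]{GTS}
C.~R. Galley, D.~Tsang and L.~C. Stein.
The principle of stationary nonconservative action for classical mechanics and
field theories.
arXiv:1412.3082, 2014.

\bibitem[Hairer et~al.(1993)]{HNW}
E.~Hairer, S.~P. N{\o}rsett and G.~Wanner.
\emph{Solving Ordinary Differential Equations I}, 2nd edition. Springer, 1993.

\bibitem[Hairer et~al.(2006)]{HLW}
E.~Hairer, C.~Lubich and G.~Wanner.
\emph{Geometric Numerical Integration}, 2nd edition. Springer, 2006.

\bibitem[Marsden and West(2001)]{MW}
J.~E. Marsden and M.~West.
Discrete mechanics and variational integrators.
\emph{Acta Numerica} 10, 357--514, 2001.

\bibitem[Mart\'{\i}n de Diego and Sato Mart\'{\i}n de Almagro(2018)]{MS}
D.~Mart\'{\i}n de Diego and R.~Sato Mart\'{\i}n de Almagro.
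Variational order for forced Lagrangian systems.
\emph{Nonlinearity} 31(8), 3814, 2018. arXiv:1712.09377.

\bibitem[Ober-Bl\"obaum and Vermeeren(2021)]{OV}
S.~Ober-Bl\"obaum and M.~Vermeeren.
Superconvergence of Galerkin variational integrators.
arXiv:2104.12221, 2021.

\bibitem[Patrick and Cuell(2009)]{PC}
G.~W. Patrick and C.~Cuell.
Error analysis of variational integrators of unconstrained Lagrangian systems.
\emph{Numer. Math.} 113, 243--264, 2009. arXiv:0807.1516.

\end{thebibliography}

\end{document}
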